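\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Derandomizing restricted isometries via repeated halving]{Derandomizing restricted isometries\\via repeated halving}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct $M\times N$ matrices with the $(K,\delta)$-restricted isometry property that have the optimal number of rows, $M=O_\delta(K\log(eN/K))$, and are sampled in polynomial time from $O_\delta(K\log(eN/K))$ random bits.
This saves a factor of $\log K$ over the best previous seed length.
Allowing $T$ times as many rows shortens the seed by a further factor of order $T/\log(2T)$, which solves the Johnson--Lindenstrauss bottleneck problem of Bandeira, Fickus, Mixon and Moreira.
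The matrices can be applied in $O(N\log N)$ operations when $K\leq N^{1-\gamma}$ for a fixed $\gamma>0$, and in $O(N\log^5N)$ operations for every $K$.
We also shorten the seed of the Legendre symbol matrix.
\end{abstract}

\maketitle

\section{Introduction}

In 1977, Kashin showed that $\mathbb{R}^N$ has subspaces of proportional dimension on which the normalized $\ell_1$ and $\ell_2$ norms agree up to a constant factor~\cite{Kashin}.
His subspaces are random, and one way to measure progress toward an explicit example has been to count coin tosses.
A matrix of independent signs takes on the order of $N^2$ of them.
Artstein-Avidan and Milman brought the count down to $O(N\log N)$~\cite{AM}, Lovett and Sodin removed the logarithm~\cite{LS}, and later constructions go below $N$ at some cost in the other parameters~\cite{GLW,IS}.

This paper takes the last two of these steps for a closely related object.
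A real $M\times N$ matrix $\Phi$ has the \textit{$(K,\delta)$-restricted isometry property (RIP)} if
\[
\big|\|\Phi x\|_2^2-\|x\|_2^2\big|\leq\delta\|x\|_2^2
\]
whenever $x$ is \textit{$K$-sparse}, that is, supported on at most $K$ coordinates.
Such matrices permit the stable recovery of sparse signals from few measurements~\cite{Candes}.
For small fixed $\delta$, the least possible $M$ has the order of
\[
\ell:=K\log(eN/K);
\]
independent signs achieve this~\cite{BDDW}, and no matrix does better~\cite{FPRU}.
We keep the notation $\ell$ throughout.
Logarithms are natural unless a base is shown, and since $\ell$ increases with $K$, we have $\log(eN)\leq\ell\leq N$.

Explicit matrices are far from this benchmark.
Arguments based on coherence need about $K^2$ rows.
Bourgain, Dilworth, Ford, Konyagin and Kutzarova lowered the exponent slightly~\cite{BDFKK}, and K\"ummerle and Mixon recently reached $M=K^{3/2+o(1)}$~\cite{KM}.
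In both results $N$ is only a little larger than $M$.
Bandeira, Fickus, Mixon and Moreira~\cite{BFMM} proposed to study the ground between the explicit and the fully random.
With the requirement of efficiency spelled out, their question is the following.

\begin{problem}[cf.\ Problem~1.3 in~\cite{BFMM}]
For which pairs $(M,H)$ can a polynomial-time algorithm turn $H$ random bits into an $M\times N$ matrix that is $(K,\delta)$-RIP with high probability?
\end{problem}

Section~2 recalls the known answers.
Section~3 describes our construction and states the main result (Theorem~\ref{thm.main}): both $M$ and $H$ can be $O_\delta(\ell)$, and any unbounded factor of extra rows buys $H=o(\ell)$.
It also states an improved guarantee for the Legendre symbol matrix of~\cite{BFMM} (Theorem~\ref{thm.legendre}).
In Section~4 we prove the latter, and we derive the main result from a theorem on random orthogonal matrices with short seeds (Theorem~\ref{thm.mixing}).
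That theorem is proved in Section~5.

\section{Prior work on restricted isometries from short seeds}

The main theorem of~\cite{BFMM} fills a matrix with consecutive Legendre symbols, starting from a random point.
It gives RIP with
\[
M=O_\delta(K\log^2K\log N),\qquad H=O_\delta(K\log K\log N).
\]
The proof uses only that the entries have small bias.
Rao~\cite{Rao} later analyzed small-bias matrices through the Hanson--Wright inequality and obtained
\[
M=O_\delta(\ell),\qquad H=O_\delta(\ell\log K).
\]
To our knowledge, this is the shortest seed so far for a matrix with the optimal number of rows.

Other constructions pass through Johnson--Lindenstrauss (JL) distributions, which nearly preserve the norm of each fixed vector except with probability $e^{-\Omega(M)}$.
A union bound then gives RIP with $M=O_\delta(\ell)$~\cite{BDDW}.
Signs with limited independence achieve this with $H=O_\delta(\ell\log N)$~\cite{CW}, and reducing the dimension in several stages gives $H=O_\delta(\ell\log\ell)$~\cite{KN,KMN}.
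As observed in~\cite{BFMM}, this route cannot take $H$ below the order of $\ell$: every matrix in the distribution annihilates some vector, so none may have probability above $e^{-\Omega(M)}$.
Problem~3.4 of~\cite{BFMM} asks for a way past this \textit{Johnson--Lindenstrauss bottleneck}, namely for a construction with $M=O_\delta(K\operatorname{polylog}N)$ and $H=o(K\log(N/K))$.

A separate line of work seeks fast matrix--vector multiplication.
Random rows of a Fourier or Walsh--Hadamard matrix give RIP with extra logarithmic factors in $M$~\cite{HR,BIK}, and in the Walsh--Hadamard case an extra factor is unavoidable in general~\cite{BLLMR}.
The constructions of~\cite{AL09,AR,JPSSS,Chiclana} have optimal $M$ and can be applied in $O(N\log N)$ operations, provided $K$ is at most about $\sqrt N$.
See also~\cite{SX} for recent work on Hadamard-based dimension reduction.
Speed is not our main concern, but our proof draws on this literature, and our matrices are fast as a result.

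\section{Our approach}

For a matrix $E$, let $\|E\|_{[K]}$ denote the maximum of $\langle y,Ex\rangle$ over $K$-sparse unit vectors $x$ and $y$.
Then $\Phi$ is $(K,\delta)$-RIP whenever $\|\Phi^*\Phi-I\|_{[K]}\leq\delta$.
Cutting $x$ and $y$ into $m$ disjointly supported pieces and applying Cauchy--Schwarz gives
\begin{equation}
\label{eq.scaling}
\|E\|_{[mk]}\leq m\|E\|_{[k]}.
\end{equation}
Inequalities of this kind are well known~\cite{NT}, and they have been used to speed up the certification of RIP~\cite{KZ,DKWB}.
We use them to save randomness, in the following averaged form.
Here $\|Z\|_{L^q}:=(\E|Z|^q)^{1/q}$, and $C$ denotes a universal constant that may change from line to line.

\begin{lemma}
\label{lem.transfer}
Let $1\leq K\leq N$ and $q\geq\max\{2,\log(eN/K)\}$.
Suppose a random $N\times N$ matrix $E$ satisfies $\|\langle y,Ex\rangle\|_{L^q}\leq\varepsilon$ for all $K$-sparse unit vectors $x,y$.
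Then
\[
\big\|\|E\|_{[K]}\big\|_{L^q}\leq C\varepsilon\max\Big\{1,\frac{K\log(eN/K)}{q}\Big\}.
\]
\end{lemma}

To interpret this, consider a good random map into $\mathbb{R}^n$.
It perturbs each inner product by about $\sqrt{q/n}$ in $L^q$.
For $q\leq\ell$, the lemma bounds the error on all sparse vectors by about $\ell/\sqrt{qn}$.
The usual union bound corresponds to $q\approx\ell$, but when $n$ is much larger than $\ell$, a lower moment suffices, and lower moments take fewer random bits to control.

We therefore reduce the dimension by one factor of two at a time.
Staged reduction also appears in~\cite{KN,KMN}, where every stage must preserve each vector with probability $1-e^{-\Omega(\ell)}$ and so costs $\Omega(\ell)$ bits.
In our scheme, the stage that lands in dimension $2^iM$ uses a moment of order only $2^{-i/2}\ell$, and so both the errors and the seed lengths are summable over $i$.
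With a parameter $T\geq1$ that trades rows for bits, the construction is as follows.
\begin{itemize}
\item[1.]
Take $M$ of order $T\ell/\delta^2$, and start from a deterministic RIP matrix $\Phi_s$ with $2^sM$ rows, for a suitable $s$.
\item[2.]
For each $i<s$, draw an orthogonal matrix $U_i$ of size $2^iM$ whose bilinear forms have $q_i$th moments comparable to those of a uniformly random rotation, where $q_i\approx2^{-i/2}\ell/T$.
\item[3.]
Put $\Phi_i:=[\,I\ \ U_i\,]\,\Phi_{i+1}$ for $i=s-1,\ldots,0$, and output $\Phi:=\Phi_0$.
\end{itemize}
Most of the work lies in the second step.
Spending $\log M$ bits per moment there would bring back the logarithm we are trying to remove.

\begin{theorem}[Main Result]
\label{thm.main}
There are a universal constant $C$ and an algorithm with the following property.
Given $N\geq2$, $1\leq K\leq N$, $0<\delta<1$ and $T\geq1$, it runs in time polynomial in $N$, uses $H$ random bits, and outputs a real $M\times N$ matrix $\Phi$, where
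\[
M\leq\frac{CT}{\delta^2}\,K\log(eN/K),
\qquad
H\leq\frac{C\log(2T/\delta)}{T}\,K\log(eN/K).
\]
With probability at least $1-1/N$, the matrix $\Phi$ satisfies the $(K,\delta)$-restricted isometry property.
Moreover, $\Phi$ and $\Phi^*$ can be applied to a vector in $O(N\log^5N/\log^4(eN/K))$ arithmetic operations.
\end{theorem}

Taking $T=1$ gives $M=O_\delta(\ell)$ and $H=O_\delta(\ell)$.
This removes the factor $\log K$ from Rao's seed length.
Compared with~\cite{BFMM}, it saves at least that factor in $H$ and a factor of $\log^2K$ in $M$.
(The use of $2K$ in place of $K$ there affects only constants.)
If $T\to\infty$, however slowly, then $H=o(\ell)$.
For example, $T=\log N$ gives
\[
M=O_\delta(K\log^2N),\qquad H=O_\delta\Big(\ell\,\frac{\log\log N}{\log N}\Big),
\]
which solves Problem~3.4 of~\cite{BFMM} for all $K\leq N/2$; for larger $K$ the identity matrix does.
If $K\leq N^{1-\gamma}$, multiplication takes $O_\gamma(N\log N)$ operations.

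Lemma~\ref{lem.transfer} also improves the guarantee for the Legendre symbol matrix itself.
The case $T=1$ of the next theorem is essentially due to Rao~\cite{Rao}.

\begin{theorem}
\label{thm.legendre}
There are universal constants $C_1,C_2$ for which the following holds.
Given $N\geq2$, $1\leq K\leq N$, $0<\delta<1$ and $1\leq T\leq\ell/\log N$, take
\[
M=\big\lceil C_1T\ell/\delta^2\big\rceil,
\qquad
H=\big\lceil C_2(\ell/T)\log(2K/\delta)\big\rceil,
\]
and fix any prime $p$ with $2^{H+1}<p<2^{H+2}$.
If $X$ is uniform on $\{0,\ldots,2^H-1\}$, then the $M\times N$ matrix
\[
\Phi[m,n]:=\frac{1}{\sqrt M}\bigg(\frac{X+M(n-1)+m}{p}\bigg)
\]
is $(K,\delta)$-RIP with probability at least $1-1/N$.
\end{theorem}

Since $\ell/\log N\geq K/\log(eK)$, we may take $T=\log^2K$ when $K$ is large.
Thus, with the number of rows allowed in~\cite{BFMM}, the same matrix needs only $O_\delta(\ell/\log K)$ bits, a saving of at least $\log^2K$.
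As in~\cite{BFMM}, the bits used to locate $p$ are not counted here.
Theorem~\ref{thm.main} involves no prime and counts every bit.

An upper bound on $p$ cannot be omitted.
By Dirichlet's theorem, for each $R$ there are infinitely many primes $p\equiv1\bmod 8R!$, and by quadratic reciprocity, all of $1,\ldots,R$ are squares modulo these primes.
For $R=2^H+MN$, all columns of $\Phi$ then coincide.
With $R=MN$, this also shows that the seedless Conjecture~3.3 of~\cite{BFMM}, which concerns all sufficiently large primes, is false as stated.
It does not rule out a version for well-chosen primes.

Theorem~\ref{thm.main} has some limitations.
Its matrix is not a sign matrix, its failure probability is larger than the $2N^{-2K}$ obtained in~\cite{BFMM}, and we have made no effort to control the constants or the degree of the polynomial running time.
More importantly, our bound on the product $MH$ remains of order at least $\ell^2$, because of the loss in~\eqref{eq.scaling}.
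We leave the following open.

\begin{problem}
Can $(K,\delta)$-RIP matrices be sampled in polynomial time with $M=O_\delta(\ell)$ and $H=o(\ell)$?
Can they be sampled with $M=O_\delta(K\operatorname{polylog}N)$ and $H=O_\delta(K^{1-\gamma}\operatorname{polylog}N)$ for some $\gamma>0$?
\end{problem}

\section{The main result}

The matrices $U_i$ need just one property.

\begin{definition}
A random $n\times n$ orthogonal matrix $U$ is \textit{$(q,\varepsilon)$-mixing} if $\|\langle y,Ux\rangle\|_{L^q}\leq\varepsilon$ for all unit vectors $x,y\in\mathbb{R}^n$.
\end{definition}

For $2\leq q\leq n$, a uniformly random rotation has this property with $\varepsilon$ of order $\sqrt{q/n}$.
The following theorem matches that bound.
Its seed has two parts: the first selects a distribution, and the second samples from it.

\begin{theorem}
\label{thm.mixing}
There are universal constants $c_0,C_0>0$ for which the following holds.
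Let $q$ and $n$ be powers of two with $2\leq q\leq c_0n$, and let $N\geq n$.
From independent uniform bit strings $\omega$ and $\xi$ of total length
\[
O\big(q\log(n/q)+\log N\big),
\]
one can compute in time $\operatorname{poly}(N)$ an $n\times n$ orthogonal matrix $U(\omega,\xi)$ such that:
\begin{itemize}
\item[(a)]
With probability at least $1-N^{-3}$ over $\omega$, the random matrix $U(\omega,\cdot)$ is $(q,C_0\sqrt{q/n})$-mixing.
\item[(b)]
$U(\omega,\xi)$ is given as a product of $O(\log^4n/\log^4(n/q))$ factors, each of which is a diagonal sign matrix or the normalized Walsh--Hadamard matrix.
\end{itemize}
\end{theorem}

The point is that the seed length involves $\log(n/q)$ rather than $\log n$.
We postpone the proof to Section~5.
The rest of this section proves the statements of Section~3.
We will use two standard facts about nets~\cite[Section~5.2.2]{Vershynin}.
The unit sphere of $\mathbb{R}^k$ has an $\eta$-net of size at most $(1+2/\eta)^k$.
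Also, restricting to a $1/2$-net loses at most a factor of $2$ when maximizing a linear form, and the same holds for $1/4$-nets and bilinear forms.

\begin{proof}[Proof of Lemma~\ref{lem.transfer}]
Put $k:=\min\{K,\lfloor q/\log(eN/K)\rfloor\}$.
Then $1\leq k\leq q$ and $K/k\leq2\max\{1,\ell/q\}$.
For $k$-element sets $I,J\subseteq\{1,\ldots,N\}$, let $E_{J,I}$ be the submatrix with rows $J$ and columns $I$.
Using $1/4$-nets, its operator norm satisfies
\begin{equation}
\label{eq.block}
\E\|E_{J,I}\|^q\leq81^k(2\varepsilon)^q.
\end{equation}

Now fix a realization of $E$, and let $x$ and $y$ be unit vectors supported in $K$-element sets $S$ and $S'$.
Write $x_I$ for the vector that agrees with $x$ on $I$ and vanishes elsewhere.
As $I$ ranges over the $k$-element subsets of $S$, the average of $x_I$ is $(k/K)x$ and the average of $\|x_I\|_2^2$ is $k/K$.
The same holds for $y_J$ with $J\subseteq S'$.
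By Cauchy--Schwarz,
\[
\langle y,Ex\rangle
=\frac{K^2}{k^2}\avg_{I\subseteq S,\,J\subseteq S'}\langle y_J,Ex_I\rangle
\leq\frac Kk\Big(\avg_{I\subseteq S,\,J\subseteq S'}\|E_{J,I}\|^2\Big)^{1/2}.
\]
Since $q\geq2$, we may replace the quadratic mean by the $q$th power mean.
Extending the resulting sum to all pairs of $k$-element sets gives a bound that is free of $x$ and $y$:
\[
\|E\|_{[K]}^q\leq\Big(\frac Kk\Big)^q\binom Kk^{-2}\sum_{|I|=|J|=k}\|E_{J,I}\|^q.
\]
Finally, $\binom Nk/\binom Kk\leq(eN/k)^k(k/K)^k=(eN/K)^k\leq e^q$.
Taking expectations and using~\eqref{eq.block}, we get $\|\|E\|_{[K]}\|_{L^q}\leq162e^2(K/k)\varepsilon$.
\end{proof}

Our starting matrix comes from a standard use of conditional expectations (compare~\cite{PR}).

\begin{lemma}
\label{lem.start}
Let $\delta\in(0,1)$ be a power of two, and suppose that $16K^2\log(4N)/\delta^2\leq n\leq N$.
Then an $n\times N$ matrix $B$ with $\|B^*B-I\|_{[K]}\leq\delta/2$ can be found deterministically in time $\operatorname{poly}(N)$.
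Both $B$ and $B^*$ can be applied in $O(N\log N)$ operations.
\end{lemma}

\begin{proof}
Label the columns by distinct elements of $\mathbb{F}_2^d$, where $N\leq2^d<2N$, and put $\tau:=\delta/(4K)$.
For $a_1,\ldots,a_t\in\mathbb{F}_2^d$, define
\[
P_t:=\sum_{u\in\mathbb{F}_2^d\setminus\{0\}}\ \sum_{\sigma=\pm1}\ \prod_{j=1}^t\big(1+\sigma\tau(-1)^{a_j\cdot u}\big).
\]
The average of $P_t$ over $a_t$ equals $P_{t-1}$.
By trying every candidate at each step, we can therefore choose $a_1,\ldots,a_n$ so that $P_n\leq P_0\leq4N$.
Since $1+v\geq e^{v-v^2}$ for $|v|\leq1/2$, every $u\neq0$ then satisfies
\[
\bigg|\frac1n\sum_{j=1}^n(-1)^{a_j\cdot u}\bigg|\leq\tau+\frac{\log(4N)}{n\tau}\leq2\tau.
\]
Set $B[j,u]:=n^{-1/2}(-1)^{a_j\cdot u}$.
Every entry of $B^*B-I$ has magnitude at most $2\tau$, and so $\|B^*B-I\|_{[K]}\leq2\tau K=\delta/2$.
The fast Walsh--Hadamard transform gives the last claim.
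\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
After decreasing $\delta$ and increasing $T$ by factors of at most $2$, we may assume that both are powers of two.
Let $A$ be a sufficiently large universal constant, and let $M$ be the power of two with
\[
AT\ell/\delta^2\leq M<2AT\ell/\delta^2.
\]
If $M\geq N$, we output the $N\times N$ identity matrix instead, so assume $M<N$.
Put
\[
n_i:=2^iM,\qquad\lambda_i:=2^{-i/2}\ell/T,
\]
and let $s\geq0$ be the least integer such that $n_s\geq N$ or $\lambda_s<\log N$.
Note that $n_s<2N$ and $s\leq\log_2N$.

\smallskip
\noindent\textit{The starting matrix.}
If $n_s\geq N$, let $\Phi_s$ be the identity matrix with $n_s-N$ zero rows appended.
Otherwise $\lambda_s<\log N$, so that $2^s\geq2^{s/2}>\ell/(T\log N)$ and
\[
N>n_s>\frac{A\ell^2}{\delta^2\log N}.
\]
This forces $K\leq\sqrt N$, since $K>\sqrt N$ would give $\ell\geq\frac12\sqrt N\log N$.
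Hence $\ell\geq\frac12K\log N$ and $n_s\geq(A/4)K^2\log N/\delta^2$, and we take $\Phi_s$ from Lemma~\ref{lem.start}.
In both cases $\Phi_s$ has $n_s$ rows and $\|\Phi_s^*\Phi_s-I\|_{[K]}\leq\delta/2$.

\smallskip
\noindent\textit{The halving steps.}
For $0\leq i<s$, let $q_i$ be the power of two in $[4\lambda_i,8\lambda_i)$.
Then $n_i<N$ and
\begin{equation}
\label{eq.parameters}
4\log N\leq q_i\leq8\ell,
\qquad
q_in_i\geq\frac{2^{i/2}A\ell^2}{\delta^2},
\qquad
\frac A8\leq\frac{n_i}{q_i}\leq\frac{2^{3i/2}AT^2}{\delta^2}.
\end{equation}
Thus Theorem~\ref{thm.mixing} applies to $(q_i,n_i,N)$.
Let $U_i=U(\omega_i,\xi_i)$ be the resulting matrices, drawn independently, and define $\Phi_i:=[\,I\ \ U_i\,]\Phi_{i+1}$ and $\Phi:=\Phi_0$.
By~\eqref{eq.parameters}, the number of random bits is at most
\[
C\sum_{i<s}q_i\log(n_i/q_i)
\leq\frac{C\ell}{T}\sum_{i\geq0}2^{-i/2}\big(i+\log(2AT/\delta)\big)
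=O\Big(\frac{\ell\log(2T/\delta)}{T}\Big).
\]

\smallskip
\noindent\textit{The restricted isometry property.}
Fix $i<s$, and let $P$ and $Q$ be the upper and lower halves of $\Phi_{i+1}$.
Then $\Phi_i=P+U_iQ$, and since $U_i$ is orthogonal,
\[
E_i:=\Phi_i^*\Phi_i-\Phi_{i+1}^*\Phi_{i+1}=P^*U_iQ+Q^*U_i^*P.
\]
Condition on a value of $\Phi_{i+1}$ with $\|\Phi_{i+1}^*\Phi_{i+1}-I\|_{[K]}\leq1$, and on a value of $\omega_i$ for which $U_i$ is mixing as in Theorem~\ref{thm.mixing}(a).
For $K$-sparse unit vectors $x$ and $y$,
\begin{align*}
\|\langle y,E_ix\rangle\|_{L^{q_i}}
&\leq C_0\sqrt{q_i/n_i}\,\big(\|Py\|_2\|Qx\|_2+\|Px\|_2\|Qy\|_2\big)\\
&\leq C_0\sqrt{q_i/n_i}\,\|\Phi_{i+1}x\|_2\|\Phi_{i+1}y\|_2
\leq2C_0\sqrt{q_i/n_i}.
\end{align*}
Lemma~\ref{lem.transfer} and~\eqref{eq.parameters} now give, with $C$ independent of $A$,
\[
\big\|\|E_i\|_{[K]}\big\|_{L^{q_i}}
\leq\frac{C\ell}{\sqrt{q_in_i}}
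\leq\frac{C}{\sqrt A}\,2^{-i/4}\delta
\leq\frac{2^{-i/4}\delta}{20e}.
\]
By Markov's inequality, the bound
\begin{equation}
\label{eq.step}
\|E_i\|_{[K]}\leq2^{-i/4}\delta/20
\end{equation}
fails with conditional probability at most $e^{-q_i}\leq N^{-4}$.

Since $\sum_{i\geq0}2^{-i/4}<10$, if~\eqref{eq.step} holds for all indices larger than $i$, then $\|\Phi_{i+1}^*\Phi_{i+1}-I\|_{[K]}\leq\delta<1$, as the conditioning requires.
Summing over the first step at which~\eqref{eq.step} fails, we conclude that $\|\Phi^*\Phi-I\|_{[K]}\leq\delta$ except with probability $s(N^{-3}+N^{-4})\leq1/N$.

\smallskip
\noindent\textit{Running time.}
Every factor of $\Phi$ is computed in time $\operatorname{poly}(N)$, and applying $\Phi_s$ takes $O(N\log N)$ operations.
Put $u_i:=n_i/(8\ell)$, so that $A/8\leq u_i\leq n_i/q_i$.
By Theorem~\ref{thm.mixing}(b), applying $[\,I\ \ U_i\,]$ takes $O(n_i\log^5N/\log^4u_i)$ operations.
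On $u\geq A/8$, the function $u/\log^4u$ is increasing and grows by a factor of at least $3/2$ when $u$ doubles.
The total is therefore $O(N\log^5N/\log^4u)$, where $u:=N/(8\ell)\geq A/8$.
Since $\log(eN/K)\leq2\sqrt{N/K}$, we also have $u\geq\sqrt{N/K}/16$, and so $\log(eN/K)\leq\log(256eu^2)\leq3\log u$.
This gives the stated count, and the same count applies to $\Phi^*$.
\end{proof}

We turn to the Legendre symbol.
Random signs are \textit{$\varepsilon$-biased} if the product of any nonempty subcollection has mean at most $\varepsilon$ in absolute value.
We compare such signs with independent ones by expanding a moment, as in~\cite{BFMM,Rao}.

\begin{proof}[Proof of Theorem~\ref{thm.legendre}]
Let $q$ be the power of two in $[4\ell/T,8\ell/T)$.
Then $4\log N\leq q\leq M$ and $\max\{1,\ell/q\}\leq\min\{T,K\}$.
Suppose first that the signs $a_{mi}:=\sqrt M\,\Phi[m,i]$ are $\varepsilon$-biased.
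With $E:=\Phi^*\Phi-I$ and $K$-sparse unit vectors $x,y$, we have
\[
\langle y,Ex\rangle=\frac1M\sum_{m=1}^M\sum_{i\neq j}x_iy_ja_{mi}a_{mj}.
\]
For independent uniform signs, this is an average of $M$ independent centered variables with uniformly bounded subexponential norms.
Bernstein's inequality~\cite[Proposition~5.16]{Vershynin} then bounds its $L^q$ norm by $C(\sqrt{q/M}+q/M)\leq2C\sqrt{q/M}$.
As a polynomial in the signs, $\langle y,Ex\rangle^q$ has coefficients whose absolute values sum to at most $(\|x\|_1\|y\|_1)^q\leq K^q$.
Passing to $\varepsilon$-biased signs therefore changes its mean by at most $\varepsilon K^q$.
As $q$ is even, $\|\langle y,Ex\rangle\|_{L^q}\leq C\sqrt{q/M}+K\varepsilon^{1/q}$, and Lemma~\ref{lem.transfer} gives
\begin{equation}
\label{eq.biased}
\big\|\|E\|_{[K]}\big\|_{L^q}
\leq C\big(T\sqrt{q/M}+K^2\varepsilon^{1/q}\big)
\leq C\big(\delta\sqrt{8/C_1}+K^2\varepsilon^{1/q}\big).
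\end{equation}

To bound $\varepsilon$, we use the following estimate of Mauduit and S\'ark\"ozy~\cite{MS}, in the form given in~\cite[Theorem~3.1]{BFMM}: for sufficiently large primes $p$, integers $0<d_1<\cdots<d_k<p$ and $1\leq t\leq p-d_k$,
\[
\bigg|\sum_{x=0}^{t-1}\prod_{j=1}^k\bigg(\frac{x+d_j}{p}\bigg)\bigg|\leq9k\sqrt p\log p.
\]
We have $M=O(C_1N^2/\delta^2)$ and $\ell/T\geq\log N$, so $MN\leq2^{H/10}$ once $C_2$ is large in terms of $C_1$.
Taking $t=2^H$ shows that the signs $a_{mi}$ have bias at most $9MN\,2^{-H}\sqrt p\log p\leq2^{-H/3}=:\varepsilon$.
Since $H/q\geq(C_2/8)\log(2K/\delta)$, choosing first $C_1$ and then $C_2$ large makes~\eqref{eq.biased} at most $\delta/e$.
Markov's inequality bounds the failure probability by $e^{-q}\leq1/N$.
\end{proof}

\section{Proof of Theorem~\ref{thm.mixing}}

The proof alternates between two properties of an orthogonal matrix.
We first show that a fixed matrix $V$ with $\|V\|_{[q]}\leq(q/n)^{1/3}$ can be turned into a mixing matrix by inserting $q$-wise independent signs.
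By Lemma~\ref{lem.transfer}, a typical sample of the new matrix satisfies the same bound with an exponent close to $1/2$ in place of $1/3$.
We spend this surplus on increasing $q$ through~\eqref{eq.scaling}, and then we repeat.

Let $W$ be the normalized $n\times n$ Walsh--Hadamard matrix, which is symmetric and orthogonal with entries $\pm n^{-1/2}$.
For $x\in\mathbb{R}^n$, write $x=x'+x''$, where $x'$ retains $q$ entries of largest magnitude.
Put $\|x\|_{[q]}:=\|x'\|_2$, which is also the maximum of $\langle u,x\rangle$ over $q$-sparse unit vectors $u$.
Then
\begin{equation}
\label{eq.tail}
\|x''\|_\infty\leq q^{-1/2}\|x\|_{[q]}.
\end{equation}
We denote the entrywise product of vectors by $\circ$.

We need two classical inequalities for independent uniform signs $\sigma_i$ and $p\geq2$.
For scalars $a_i$, Khintchine's inequality gives $\|\sum_i\sigma_ia_i\|_{L^p}\leq\sqrt p\,\|a\|_2$.
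For vectors $v_i$ in a normed space, put $Z:=\|\sum_i\sigma_iv_i\|$ and $\kappa:=\sup_{\|t\|_2\leq1}\|\sum_it_iv_i\|$.
Talagrand's inequality~\cite[Theorem~4.7]{LT} states that $Z$ deviates from its median by more than $u$ with probability at most $4e^{-u^2/(8\kappa^2)}$.
Integrating gives
\begin{equation}
\label{eq.talagrand}
\|Z\|_{L^p}\leq\E Z+C\sqrt p\,\kappa.
\end{equation}

\begin{lemma}
\label{lem.amplify}
Let $n$ be a power of two, let $q$ be even with $2\leq q\leq n$, and let $V$ be a fixed $n\times n$ orthogonal matrix with $\|V\|_{[q]}\leq(q/n)^{1/3}$.
Let $D_1,\ldots,D_5$ be independent diagonal matrices, each with $q$-wise independent uniform signs on its diagonal.
Then
\begin{equation}
\label{eq.amplify}
U:=D_5V^*D_4W\,D_3\,WD_2VD_1
\end{equation}
is $(q,C_0\sqrt{q/n})$-mixing, where $C_0$ is a universal constant.
\end{lemma}

Each of the three estimates in the proof has a precedent.
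The first is the splitting argument by which RIP and random signs yield JL~\cite{AL13,KW}.
The second follows Ailon and Liberty's use of the $\ell_4$ norm with Talagrand's inequality~\cite{AL09}, and the third uses a decomposition in the manner of Montgomery-Smith~\cite{MontgomerySmith}.
The idea of improving a matrix by repeatedly attaching signs and Hadamard transforms appears in~\cite{AL09,AR}.
What matters here is that $V$ occurs twice in~\eqref{eq.amplify}, so that its contribution to the error is squared.

\begin{proof}
The quantity $|\langle y,Ux\rangle|^q=\langle y,Ux\rangle^q$ is a polynomial of degree at most $q$ in the entries of each $D_j$.
Its mean is therefore unchanged if all signs are made fully independent, and we assume that they are.
Write $\rho:=q/n$ and $\beta:=\rho^{1/3}$, let $D$ be a diagonal matrix of independent uniform signs, and define the norm
\[
\|z\|_\star:=\inf\big\{\|a\|_2+q^{1/4}\|b\|_4:\ z=a+b\big\}.
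\]

\smallskip
\noindent\textit{First estimate.}
For every fixed unit vector $x$,
\begin{equation}
\label{eq.first}
\big\|\|VDx\|_{[q]}\big\|_{L^q}\leq C\beta\sqrt{\log(e/\rho)}.
\end{equation}
Indeed, $\|VDx'\|_{[q]}\leq\beta$ because $Dx'$ is $q$-sparse.
To treat $x''$, let $u$ be a $q$-sparse unit vector and put $v:=V^*u$.
Then $\|v\|_{[q]}\leq\beta$, and~\eqref{eq.tail} gives
\[
\|v\circ x''\|_2\leq\|v'\|_2\|x''\|_\infty+\|v''\|_\infty\|x''\|_2\leq2\beta/\sqrt q.
\]
By Khintchine's inequality, $\|\langle u,VDx''\rangle\|_{L^p}\leq2\beta\sqrt{p/q}$ for all $p\geq2$.
Take $p:=q\log(5e/\rho)\geq q$, and let $\mathcal N$ be a union of $1/2$-nets, one in the unit sphere of each $q$-dimensional coordinate subspace.
We may take $|\mathcal N|\leq5^q\binom nq\leq e^p$, and so
\[
\big\|\|VDx''\|_{[q]}\big\|_{L^q}
\leq2\Big(\sum_{u\in\mathcal N}\E|\langle u,VDx''\rangle|^p\Big)^{1/p}
\leq4e\beta\sqrt{\log(5e/\rho)}.
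\]
This proves~\eqref{eq.first}.

\smallskip
\noindent\textit{Second estimate.}
For every fixed unit vector $w$,
\begin{equation}
\label{eq.second}
\big\|\|WDw\|_\star\big\|_{L^q}\leq C\big(\|w\|_{[q]}+\rho^{1/4}\big).
\end{equation}
To see this, note first that $\|WDw'\|_\star\leq\|WDw'\|_2=\|w\|_{[q]}$.
Each entry of $WDw''$ is a signed sum of variance at most $1/n$, and so its fourth moment is at most $3/n^2$.
Hence
\[
\E\|WDw''\|_\star\leq q^{1/4}\big(\E\|WDw''\|_4^4\big)^{1/4}\leq(3\rho)^{1/4}.
\]
For $\|t\|_2\leq1$, we also have
\[
\|W(t\circ w'')\|_\star\leq\|t\circ w''\|_2\leq\|w''\|_\infty\leq q^{-1/2}\|w\|_{[q]}.
\]
Now~\eqref{eq.second} follows from~\eqref{eq.talagrand} with $p=q$, applied to $Z=\|WDw''\|_\star$.

\smallskip
\noindent\textit{Third estimate.}
For all fixed vectors $z$ and $\tilde z$,
\begin{equation}
\label{eq.third}
\|\langle\tilde z,Dz\rangle\|_{L^q}\leq2\|z\|_\star\|\tilde z\|_\star.
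\end{equation}
Take any decompositions $z=a+b$ and $\tilde z=\tilde a+\tilde b$.
Then $|\langle\tilde a,Da\rangle|\leq\|\tilde a\|_2\|a\|_2$, while Khintchine's inequality gives
\[
\|\langle\tilde b,Db\rangle\|_{L^q}\leq\sqrt q\,\|\tilde b\circ b\|_2\leq\sqrt q\,\|\tilde b\|_4\|b\|_4.
\]
For a mixed term, we use Cauchy--Schwarz on $b'$ and Khintchine's inequality on $b''$, followed by~\eqref{eq.tail} and H\"older's inequality:
\[
\|\langle\tilde a,Db\rangle\|_{L^q}
\leq\|\tilde a\|_2\big(\|b'\|_2+\sqrt q\,\|b''\|_\infty\big)
\leq2\|\tilde a\|_2\|b'\|_2
\leq2\|\tilde a\|_2\,q^{1/4}\|b\|_4.
\]
The other mixed term is symmetric.
Adding the four bounds and optimizing the decompositions proves~\eqref{eq.third}.

\smallskip
Now let $x$ and $y$ be unit vectors, and put $z:=WD_2VD_1x$ and $\tilde z:=WD_4VD_5y$.
Then $\langle y,Ux\rangle=\langle\tilde z,D_3z\rangle$, and $z$, $\tilde z$ and $D_3$ are independent.
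Applying~\eqref{eq.second} conditionally on $D_1$, and then~\eqref{eq.first}, we get
\[
\big\|\|z\|_\star\big\|_{L^q}\leq C\big(\rho^{1/3}\sqrt{\log(e/\rho)}+\rho^{1/4}\big)\leq C\rho^{1/4}.
\]
The same bound holds for $\tilde z$.
By~\eqref{eq.third} and independence,
\[
\|\langle y,Ux\rangle\|_{L^q}
\leq2\big\|\|z\|_\star\big\|_{L^q}\big\|\|\tilde z\|_\star\big\|_{L^q}
\leq C_0\rho^{1/2}.\qedhere
\]
\end{proof}

The usual construction of $q$-wise independent signs takes about $q\log n$ bits, which is too many when $q$ is close to $n$.
Instead we use the powering generator of Alon, Goldreich, H{\aa}stad and Peralta~\cite{AGHP}, and we condition on half of its seed.

\begin{lemma}
\label{lem.signs}
Let $1\leq q\leq n$, let $r\geq q\log(en/q)$, and let $m\geq5r$ be an integer.
Identify $\mathbb{F}_{2^m}$ with $\mathbb{F}_2^m$ as a vector space.
For all but an $e^{-r}$ fraction of $\alpha\in\mathbb{F}_{2^m}$, the signs
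\[
\sigma_i:=(-1)^{\zeta\cdot\alpha^i},\qquad i=1,\ldots,n,
\]
are $q$-wise independent and uniform when $\zeta$ is uniform on $\mathbb{F}_2^m$.
\end{lemma}

\begin{proof}
It suffices that $\prod_{i\in I}\sigma_i$ have mean zero whenever $1\leq|I|\leq q$.
This holds unless $\sum_{i\in I}\alpha^i=0$.
There are at most $(en/q)^q\leq e^r$ such sets $I$, and each excludes at most $n\leq e^r$ values of $\alpha$.
The excluded fraction is at most $e^{2r}2^{-m}\leq e^{-r}$.
\end{proof}

We take $m\in[5r,15r)$ to be twice a power of three.
Then $X^m+X^{m/2}+1$ is irreducible over $\mathbb{F}_2$~\cite[Theorem~1.1.28]{vanLint}, so the field is explicit.
By the \textit{$r$-amplification} of $V$, we mean the matrix~\eqref{eq.amplify} in which $D_1,\ldots,D_5$ are generated as in Lemma~\ref{lem.signs} from one uniform $\alpha$ and five uniform strings $\zeta_1,\ldots,\zeta_5$, all independent.
It uses at most $90r$ random bits.

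\begin{proof}[Proof of Theorem~\ref{thm.mixing}]
We take $c_0$ sufficiently small, which makes both $n$ and $n/q$ large.
Define
\[
a_0:=\log_2(n/q),\qquad a_j:=\lfloor5a_{j-1}/4\rfloor,\qquad\rho_j:=2^{-a_j},\qquad k_j:=\rho_jn,
\]
so that $k_0=q$.
Since $a_0\geq20$, we have $\frac65a_{j-1}\leq a_j\leq\frac54a_{j-1}$.
Let $t\geq0$ be the least index with $k_t\leq n^{1/4}$.
For $1\leq j\leq t$, we have $a_j\leq\frac54\cdot\frac34\log_2n$, and so $k_j$ is a power of two with
\begin{equation}
\label{eq.k large}
k_j\geq n^{1/16}\geq\log(en)\geq2.
\end{equation}
In particular, $t\leq\log_2n$.

We construct orthogonal matrices $V_t,\ldots,V_0$ which, with high probability, satisfy
\begin{equation}
\label{eq.invariant}
\|V_j\|_{[k_j]}\leq\rho_j^{1/3}.
\end{equation}
Take $V_t:=W$.
Then $\|W\|_{[k_t]}\leq k_t/\sqrt n\leq(k_t/n)^{1/3}$, because $k_t\leq n^{1/4}$.
Now suppose that $1\leq j\leq t$ and that $V_j$ has been fixed and satisfies~\eqref{eq.invariant}.
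Let $V_{j-1}$ be its $r_j$-amplification, where $r_j:=k_j\log(e/\rho_j)$.
Call this step \textit{successful} if
\begin{equation}
\label{eq.success}
\|V_{j-1}\|_{[k_j]}\leq\rho_j^{7/15}.
\end{equation}
In that case,~\eqref{eq.scaling} and $\rho_j\geq\rho_{j-1}^{5/4}$ give
\[
\|V_{j-1}\|_{[k_{j-1}]}
\leq\frac{\rho_{j-1}}{\rho_j}\,\rho_j^{7/15}
=\rho_{j-1}\,\rho_j^{-8/15}
\leq\rho_{j-1}^{1/3},
\]
which is~\eqref{eq.invariant} for the index $j-1$.

We next bound the probability that the step fails.
By Lemmas~\ref{lem.signs} and~\ref{lem.amplify}, for all but an $e^{-r_j}$ fraction of $\alpha$, the matrix $V_{j-1}$ is $(k_j,C_0\rho_j^{1/2})$-mixing conditionally on $\alpha$.
For such $\alpha$, we apply Lemma~\ref{lem.transfer} with $(n,k_j,k_j)$ in place of $(N,K,q)$, as~\eqref{eq.k large} permits.
It bounds the $L^{k_j}$ norm of $\|V_{j-1}\|_{[k_j]}$ by $C\rho_j^{1/2}\log(e/\rho_j)$.
By Markov's inequality,~\eqref{eq.success} therefore fails with probability at most
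\begin{equation}
\label{eq.failure}
e^{-r_j}+\big(C\rho_j^{1/30}\log(e/\rho_j)\big)^{k_j}
\leq e^{-r_j}+(\rho_j/e)^{k_j/40}
\leq2e^{-r_j/40},
\end{equation}
where we used that $\rho_j\leq c_0$ is small.
The right-hand side is less than $1$, since $r_j\geq k_j$ is large.

If $r_j>200\log N$, we draw the seed for this step at random, and it fails with probability at most $2N^{-5}$.
If $r_j\leq200\log N$, we instead try all seeds and keep the first successful one, which exists by~\eqref{eq.failure}.
(Since $r_j$ increases as $j$ decreases, these searches precede all random steps, and so their input does satisfy~\eqref{eq.invariant}.)
Each search takes time $\operatorname{poly}(N)$.
Indeed, there are at most $2^{90r_j}$ seeds, and~\eqref{eq.success} concerns $\binom n{k_j}^2\leq e^{2r_j}$ submatrices $B$.
For each of them, we need only decide whether $\rho_j^{14}I-(B^*B)^{15}$ is positive semidefinite.
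This matrix is rational because $W$ occurs an even number of times in $V_{j-1}$, and the count of factors below shows that its entries have polynomial bit length.

Altogether, $\|V_0\|_{[q]}\leq(q/n)^{1/3}$ except with probability $2tN^{-5}\leq N^{-4}$.
Let $U$ be the $r$-amplification of $V_0$, where $r:=q\log(en/q)+4\log N$.
Let $\xi$ consist of the strings $\zeta_1,\ldots,\zeta_5$ from this last amplification, and let $\omega$ consist of all other random bits.
By Lemmas~\ref{lem.signs} and~\ref{lem.amplify}, the matrix $U(\omega,\cdot)$ is $(q,C_0\sqrt{q/n})$-mixing except with probability $N^{-4}+e^{-r}\leq N^{-3}$ over $\omega$.
This proves~(a).
Since the $a_j$ are distinct integers, the total seed length is at most
\[
90r+90\sum_{j=1}^tr_j
\leq90r+90n\sum_{a>a_0}2^{-a}(1+a)
=O\big(q\log(n/q)+\log N\big).
\]

For~(b), if $V$ is a product of $f$ factors of the stated kind, then so is $V^*$, and~\eqref{eq.amplify} is a product of $2f+7$ of them.
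Thus $U$ has $O(2^t)$ factors.
Since $(6/5)^4>2$ and $a_t\leq\log_2n$,
\[
2^t\leq(6/5)^{4t}\leq\Big(\frac{a_t}{a_0}\Big)^4\leq\frac{\log^4n}{\log^4(n/q)}.\qedhere
\]
\end{proof}

\end{document}
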